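\documentclass{amsart}
\usepackage{amssymb,hyperref}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Br}[1]{\Bigl\langle #1\Bigr\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Bouchard--Eynard theorem]{A short proof of the Bouchard--Eynard theorem on quantum curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouchard and Eynard showed that the wave-function of the topological recursion is annihilated by an explicit quantization of the spectral curve when the curve is smooth and its Newton polygon has no interior point. We give a short, self-contained proof, for arbitrary ramification and general integration divisors. The recursion is read as the regularity of a single one-form, and a partial fraction expansion then yields the differential equation. We also find that the original statement needs two conditions over $x=\infty$, and we prove that it is false whenever either of them fails.
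\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The topological recursion \cite{CEO,EO} attaches a family of differentials $W_{g,n}$ to a plane curve. These differentials are expected to assemble into a WKB solution of a differential equation whose symbol is the curve \cite{BeE,GS}. Bouchard and Eynard \cite{BE} proved this, with an explicit operator, for smooth curves whose Newton polygon has no interior point. The purpose of this paper is to give a simpler proof of their theorem.

Their method has since been adapted to other curves of rank two \cite{IKT}, to generic curves of any genus with simple ramification \cite{EGMO}, and to a shifted recursion \cite{BBKN}. Many quantum curves can also be derived quickly from $x$--$y$ duality \cite{We,HS}, if one takes the duality theorem \cite{ABDKS} as input. That route does not replace \cite{BE}: for the recursion on the curves $x^{r-s}y^r=1$, the duality was recently deduced \emph{from} the quantum curves of \cite{BE} by Chidambaram and Hock \cite{CH}. We know of no other proof that covers the whole class of curves.

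\subsection{Topological recursion and the wave-function}

Let $\Sigma$ be the compact Riemann surface of an irreducible curve
\begin{equation}\label{e:P}
P(x,y)=\sum_{k=0}^r p_k(x)\,y^{r-k}=0
\end{equation}
on which $x$ and $y$ are not constant. The recursion is recalled in Section~\ref{s:TR}. We call $W_{g,n}$ \emph{stable} if $2g-2+n>0$. For a divisor $D$ of degree zero containing a moving point $z$, the wave-function is
\begin{equation}\label{e:psi}
\psi=\exp\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g-2+n}}{n!}\int_D\!\cdots\!\int_D\Bigl(W_{g,n}-\delta_{g,0}\delta_{n,2}\frac{dx_1\,dx_2}{(x_1-x_2)^2}\Bigr).
\end{equation}
We regard it locally as a function of $x=x(z)$. If an unstable term diverges, it is regularized by discarding a constant, which does not affect $d\log\psi$.

\subsection{Quantum curves}

Put $\hat y=\hbar\,d/dx$. A \emph{quantum curve} is an operator $\hat P=\sum_k p_k(x)\hat y^{r-k}+\sum_{n\geq1}\hbar^nP_n(x,\hat y)$, where the $P_n$ have order less than $r$ and rational coefficients. It is \emph{simple} if only finitely many $P_n$ are nonzero.

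In genus zero some quantum curve always annihilates $\psi$. Indeed, the first nonzero coefficient of $\hat P\psi/\psi$ is a rational function on $\Sigma$, hence a polynomial in $y$ of degree less than $r$ over $\CC(x)$, and it can be subtracted. The problem is to find a simple and explicit one.

\subsection{Main result}

Let $[u_k,v_k]$ be the slice of the Newton polygon $\triangle$ of $P$ at height $r-k$. For $0\leq k\leq r$, put $a_k=\lfloor u_k\rfloor$ and
\begin{equation}\label{e:f}
f_k=x^{-a_k}\sum_{i<k}p_i\,y^{k-i}=-x^{-a_k}\sum_{i\geq k}p_i\,y^{k-i}.
\end{equation}
For a pole $\beta$ of $x$ and $0\leq k<r$, let $C_k$ be the value of $f_k/x$ at $\beta$, and set
\begin{gather}
\nabla_k=\hbar\,x^{a_k-a_{k+1}}\frac{d}{dx},\qquad B_k=\hbar\,x^{-a_{k+1}}\Bigl(p_k\frac{d}{dx}-C_kx^{a_k}\Bigr),\label{e:ops}\\
\hat P=p_r+x^{a_r}\sum_{k=0}^{r-1}\nabla_{r-1}\cdots\nabla_{k+1}B_k.\label{e:hatP}
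\end{gather}

\begin{thm}\label{t:main}
Suppose that \eqref{e:P} is smooth in $\CC^2$ and that $\triangle$ has no interior lattice point. Let $\beta$ be a pole of $x$ at which the stable $W_{g,n}$ have no pole. Assume that:
\begin{enumerate}
\item[(A)] if $x^2y$ vanishes at a simple pole of $x$, it vanishes at no other pole of $x$;
\item[(B)] if $\beta$ is a simple pole and $xy$ vanishes at $\beta$, it vanishes at no other pole of $x$.
\end{enumerate}
Then $\hat P$ is a simple quantum curve, and $\hat P\psi=0$ for $D=[z]-[\beta]$.
\end{thm}

This is \cite[Lemma 5.14]{BE}. It follows from a first-order system for general divisors, Theorem~\ref{t:system} below, which contains \cite[Theorem 5.11]{BE} and needs only (A). These two statements make up the main result of \cite{BE}.

Conditions (A) and (B) hold, for instance, when $xy$ vanishes at no more than one pole of $x$. They are absent from \cite{BE}, but nothing is lost by imposing them. Proposition~\ref{p:sharp} shows that the system is false whenever (A) fails, and that $\hat P\psi\neq0$ whenever (A) or (B) fails. The curve $x^5y^2=x+1$ is a counterexample to the unqualified statement. Thus we prove the theorem for every curve, and every pole $\beta$, for which it is true.

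\subsection{Outline and strategy}

The proof in \cite{BE} treats one pair $(g,n)$ at a time, using several families of auxiliary differentials and the linear loop equation. The resulting identities are integrated, specialized and resummed into a nonlinear system. This system is then linearized, and finally a point of the divisor is sent to $\beta$.

We instead sum over $g$ and $n$ at the outset, and keep $\beta$ in the divisor throughout. Section~\ref{s:geo} contains the one lemma on Newton polygons that is needed. In Section~\ref{s:TR} the recursion becomes the statement that a one-form $\Omega$ is regular at the ramification points. This form is a coefficient of the partial fraction expansion \eqref{e:pf}. The expansion locates the other poles of $\Omega$ in Section~\ref{s:pole}, and gives a loop equation in Section~\ref{s:QC}. The finite part of the loop equation at $z$ is already the linear system. Section~\ref{s:ex}, which is not used in the proof, gives examples and shows that (A) and (B) are necessary.

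The functions $f_k$ and $\psi_k$, and the passage from a loop equation to a linear system, are taken from \cite{BE}. Lemma~\ref{l:geo}(a) is essentially Beelen's estimate \cite{Bee}. Our brackets are a form of the free-boson notation of \cite{KO,BBCCN}, and loop equations summed over a divisor are also used in \cite{EGMO}. The interaction between different points of one fibre is studied in general in \cite{BBCKS}. In rank two, the conclusion of Lemma~\ref{l:kernel}(a) is a hypothesis of \cite{IKT}, where a version of Lemma~\ref{l:kernel}(b) also appears.

\section{The geometry}\label{s:geo}

\subsection{Admissible curves}

Let $R$ be the set of ramification points of $x\colon\Sigma\to\PP^1$, including the multiple poles. Write $\tau(z)$ for the fibre through $z$, and $\tau'(z)=\tau(z)\smallsetminus\{z\}$. One-forms at different points of a fibre are compared by means of $x$. Near a given fibre, functions of the points of $\tau(z)$ are Puiseux series in a local coordinate $t$ on the base, and all estimates refer to $t\to0$.

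\begin{defin}
The curve is \emph{admissible} if it is smooth in $\CC^2$ and $\triangle$ has no interior lattice point.
\end{defin}

We assume this from now on. The condition on $\triangle$ gives
\begin{equation}\label{e:slice}
a_k\leq u_k\leq v_k\leq a_k+1\qquad(0<k<r).
\end{equation}

\subsection{Newton polygons}

\begin{lem}\label{l:geo}
\leavevmode
\begin{enumerate}
\item[(a)] Let $0<k<r$. Near any $b\in\Sigma$, all terms $x^{-a_k}p_iy^{k-i}$ in one of the two sums \eqref{e:f} are $O(1+|x|)$.
\item[(b)] $\Sigma$ has genus zero.
\item[(c)] If $z\to b$ and $q\to b'\neq b$ with $q\in\tau'(z)$, then $|y(z)-y(q)|\gtrsim|y(z)|+|y(q)|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $x(b)\neq0,\infty$, take the first sum when $y(b)$ is finite and the second otherwise. In the remaining cases write $|y|\asymp|x|^{-\lambda}$. If $x(b)=\infty$, the $i$th term is $O(|x|^{\phi(i)-\phi(k)+v_k-a_k})$, where $\phi(i)=v_i+\lambda i$. Since $\phi$ is concave, $\phi(i)\leq\phi(k)$ either for all $i<k$ or for all $i\geq k$. Now use \eqref{e:slice}. If $x(b)=0$, argue in the same way with the convex function $u_i+\lambda i$.

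(b) Let $L$ be the space of functions whose poles are bounded by those of $x$, a divisor of degree $r$. By (a) it contains $1,x,f_1,\dots,f_{r-1}$. These are linearly independent, because $f_k$ has degree $k$ in $y$. Imposing $r-1$ zeros leaves a pencil of degree one. Hence $\Sigma\cong\PP^1$, and these $r+1$ functions span $L$.

(c) Otherwise $y(q)/y(z)\to1$. By (a), we then have $f(q)-f(z)=o(1+|x|)$ for $f=f_k$, and hence for all $f\in L$. Take $f=(x-c)w$, where $w$ is a global coordinate whose pole lies over a finite value $c\neq x(b)$. This gives $w(b)=w(b')$, a contradiction.
\end{proof}

\section{Topological recursion}\label{s:TR}

\subsection{The definition}

Fix a global coordinate on $\Sigma$ and put
\[
W_{0,1}=y\,dx,\qquad W_{0,2}(z_1,z_2)=\frac{dz_1\,dz_2}{(z_1-z_2)^2},\qquad\delta(w,q)=W_{0,1}(w)-W_{0,1}(q).
\]
For finite sets of variables $\bq$ and $\bz$, let $\mathcal R_g(\bq;\bz)=\sum\prod_{i=1}^\ell W_{g_i,|I_i|}(I_i)$. The sum runs over partitions of $\bq\sqcup\bz$ into blocks $I_1,\dots,I_\ell$ that all meet $\bq$, and over genera with $\sum g_i=g+\ell-|\bq|$. Terms containing $W_{0,1}$ are omitted. The stable differentials are defined by the global recursion \cite{BE13}, \cite[Definition 3.8]{BE}:
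\begin{equation}\label{e:TR}
W_{g,n+1}(w_0,\bz)=\sum_{a\in R}\Res_{w=a}\Bigl(\int_o^wW_{0,2}(w_0,\cdot)\Bigr)\sum_{\varnothing\neq Z\subseteq\tau'(w)}\frac{(-1)^{|Z|+1}\mathcal R_g(w,Z;\bz)}{\prod_{q\in Z}\delta(w,q)},
\end{equation}
where $o\notin R$ is arbitrary.

As in \cite{BE}, it is part of the definition that the stable $W_{g,n}$ are symmetric and have poles only where a variable lies in $R$. For some admissible curves \eqref{e:TR} does not give symmetric differentials \cite{BBCCN}, and then $\psi$ is undefined. We use no other property of the $W_{g,n}$.

\begin{defin}\label{d:D}
A point is \emph{generic} if its $x$-value is not $0$, $\infty$, a zero of $p_0$, or a zero of the discriminant of $P$ in $y$. A point $\beta$ is a \emph{base point} if the stable $W_{g,n}$ have no pole at $\beta$ and, in case $\beta\notin R$, the form $W_{0,1}$ has a pole at $\beta$ or at every other point of $\tau(\beta)$.

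An \emph{integration divisor} is a divisor $D=\sum_{i=0}^N\chi_i[z_i]$ of degree zero, with $\chi_i\in\CC$ and $\chi_0=\chi=\pm1$, whose points lie in distinct fibres. We require $z_0=z$ to be generic, and every other $z_i$ to be generic or a base point.
\end{defin}

The pole $\beta$ in Theorem~\ref{t:main} is a base point exactly when (B) holds. We write $x_i=x(z_i)$ and $\sigma(X)=\sum_{x_i\neq\infty}\chi_i/(X-x_i)$. Integrals over $D$ are taken along a chain with boundary $D$ that meets $R$ at most in its endpoints.

\subsection{Rewriting the recursion}

Let $D$ be zero or an integration divisor. For a nonempty set $I$ of variables, put
\[
W_D(I)=\sum_{g,n\geq0}\frac{\hbar^{2g-2+|I|+n}}{n!}\int_D\!\cdots\!\int_DW_{g,|I|+n}(I,\cdot,\dots,\cdot),
\]
with the term $W_{0,1}$ omitted. This is a power series in $\hbar$. Attach to each point $q$ a commuting symbol $j(q)$, which transforms as a one-form, and put $J(q)=y(q)+j(q)/dx$. For distinct points $\bq$ and further variables $\bz$, called \emph{spectators}, define
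\[
\Br{\prod_{q\in\bq}j(q)\Bigm|\bz}_D=\hbar^{|\bq|}\sum W_D(I_1)\cdots W_D(I_\ell).
\]
The sum again runs over partitions of $\bq\sqcup\bz$ whose blocks all meet $\bq$. Extend the bracket linearly to polynomials $O$ of degree at most one in each symbol, and write $\br O_D$ when there are no spectators. Directly from the definition,
\begin{equation}\label{e:expand}
\Br{\prod_{q\in\bq}j(q)\Bigm|\bz}_0=\sum_g\hbar^{2g+|\bz|}\mathcal R_g(\bq;\bz),\qquad
\br{O\mid\bz}_D=\sum_n\frac1{n!}\int_D\!\cdots\!\int_D\br{O\mid\bz,\cdot,\dots,\cdot}_0.
\end{equation}
Suppose that $O$ does not involve the points of $\bq$. Separating the blocks that meet the points of $O$ from the others gives the \emph{product rule}
\begin{equation}\label{e:prod}
\Br{O\prod_{q\in\bq}j(q)\Bigm|\bz}_D=\hbar^{|\bq|}\sum\br{O\mid I_0}_D\,W_D(I_1)\cdots W_D(I_\ell).
\end{equation}
Here $I_0$ is any subset of $\bq\sqcup\bz$, and $I_1,\dots,I_\ell$ partition its complement and all meet $\bq$.

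For a subset $S$ of a fibre and $w\in S$, put
\[
\Omega_S(w)=j(w)\prod_{q\in S\smallsetminus\{w\}}\Bigl(1-\frac{j(q)}{\delta(w,q)}\Bigr),\qquad\Omega(w)=\Omega_{\tau(w)}(w).
\]
Expansion in partial fractions in a variable $Y$ gives
\begin{equation}\label{e:pf}
\prod_{w\in S}\frac{Y-J(w)}{Y-y(w)}=1-\sum_{w\in S}\frac{\Omega_S(w)/dx}{Y-y(w)}.
\end{equation}

We call an expression $O(w)$ \emph{regular} at $b$ if, for generic spectators, the brackets $\br{O(w)\mid\bz}_0$ have no pole at $w=b$. Regularity modulo $\hbar^M$ is defined in the same way. A spectator produces a pole only at a point occurring in $O$, or at a pole of the stable $W_{g,n}$. As long as the spectators stay away from these points, the brackets of a regular expression are therefore jointly holomorphic in $w$ and $\bz$.

\begin{lem}\label{l:R}
$\Omega$ is regular at every point of $R$.
\end{lem}

\begin{proof}
Let $n=|\bz|$. By \eqref{e:expand}, the coefficient of $\hbar^{2g+n}$ in $\br{\Omega(w)\mid\bz}_0$ is $0$ for $(g,n)=(0,0)$ and $W_{0,2}$ for $(g,n)=(0,1)$. Otherwise it is $W_{g,n+1}(w,\bz)$ minus the sum over $Z$ in \eqref{e:TR}. By Cauchy's formula, \eqref{e:TR} implies that these two forms have the same polar parts on $R$.
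\end{proof}

\begin{lem}\label{l:der}
If $O$ involves only fixed points of $\tau'(z)$, then
\[
\chi\hbar\,\frac{\partial}{\partial x(z)}\bigl(\psi\,\br O_D\bigr)=\psi\lim_{q\to z}\bigl\langle\bigl(J(q)-\hbar\sigma(x(q))\bigr)O\bigr\rangle_D,
\]
where the derivative acts through $D$.
\end{lem}

\begin{proof}
Differentiating the integrals gives $d_z\br O_D=\chi\br{O\mid z}_D$ and
\[
\hbar\,d\log\psi=\chi\lim_{q\to z}\bigl(W_{0,1}(q)+\hbar W_D(q)-\hbar\sigma(x(q))\,dx(q)\bigr).
\]
By \eqref{e:prod}, $\br{j(q)O}_D=\hbar\br{O\mid q}_D+\hbar W_D(q)\br O_D$. Combine the three formulas, using $\chi^2=1$.
\end{proof}

\section{Pole analysis}\label{s:pole}

In this section and the next we assume (A). We first bound the denominators in $\Omega$, and then find the poles of the rational one-form $\Omega_D(w)=\br{\Omega(w)}_D$.

\begin{lem}\label{l:kernel}
Let $w\to b$ and $q\in\tau'(w)$, and let $t$ be a local coordinate centred at $x(b)$.
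\begin{enumerate}
\item[(a)] If $b\notin R$, then $dt/\delta(w,q)$ is bounded.
\item[(b)] If $b$ is a base point, then $dt/(t\,\delta(w,q))$ is bounded, and it tends to zero when $q\to b$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $t=x-x(b)$ or $t=1/x$, and write $W_{0,1}=\eta\,dt/t$. If $q\to b'\neq b$, Lemma~\ref{l:geo}(c) gives
\begin{equation}\label{e:sep}
|\eta(w)-\eta(q)|\gtrsim|\eta(w)|+|\eta(q)|.
\end{equation}
For (a), it is thus enough that $\eta/t$ does not vanish at both $b$ and $b'$. Over a finite value $\eta/t=y$, and this follows from smoothness. Over infinity $\eta/t=-x^2y$, and this is (A). For (b) with $b\notin R$, it is enough that $\eta$ does not vanish at both points, which holds by Definition~\ref{d:D}.

Now let $b\in R$ be a base point, and write $t=\zeta^m$ and $\eta=\sum\eta_n\zeta^n$ near $b$. Let $s$ be the largest order of $\eta(\zeta)-\eta(\theta\zeta)$ for $\theta^m=1$, $\theta\neq1$, and let $\Theta$ be the set of $\theta$ that attain it. Then $\eta_s\neq0$, and $\theta^s\neq1$ on $\Theta$. With \eqref{e:sep} we get $|\eta(w)-\eta(q)|\gtrsim|\zeta|^s$ for all $q\in\tau'(w)$. So it suffices to show that $s<0$.

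By \eqref{e:TR}, $W_{1,1}$ has the same polar part at $b$ as
\[
\sum_{q\in\tau'(w)}\frac{W_{0,2}(w,q)}{\delta(w,q)}=\frac{d\zeta}{m\eta_s\zeta^{s+1}}\Bigl(\sum_{\theta\in\Theta}\frac{\theta}{(1-\theta)^2}\cdot\frac1{1-\theta^s}+o(1)\Bigr).
\]
In each term on the right, the first factor is negative and the second has real part $1/2$. Hence the sum over $\Theta$ is not zero. Since $W_{1,1}$ has no pole at $b$, we conclude that $s<0$.
\end{proof}

\begin{prop}\label{p:poles}
The form $\Omega_D$ is holomorphic outside the fibres $\tau(z_i)$. If $z_i$ is generic, $\Omega_D$ has at most simple poles on $\tau(z_i)$. If $z_i$ is a base point, its only pole on $\tau(z_i)$ is a simple pole at $z_i$, with residue $\hbar\chi_i$.
\end{prop}

\begin{proof}
Let $b$ be an unramified point or a base point. Split the nearby fibres as $K\sqcup S$, where $K$ consists of the points that tend to $b$. The definition of $\Omega$, and \eqref{e:pf} at $Y=y(q)$, give
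\begin{align}
\Omega(w)&=\Omega_S(w)\prod_{q\in K}\Bigl(1-\frac{j(q)}{\delta(w,q)}\Bigr)&&(w\in S),\label{e:S}\\
\Omega(q)&=\Omega_K(q)\Bigl(1-\sum_{w\in S}\frac{\Omega_S(w)}{\delta(q,w)}\Bigr)&&(q\in K).\label{e:K}
\end{align}
We use these with $D=0$, and with $b$ a base point in $D$. Put $\nu=dt$ if $D=0$ and $b\notin R$, and $\nu=dt/t$ otherwise. By Lemma~\ref{l:kernel}, $\nu/\delta(w,q)$ is bounded for $q\in K$.

The expression $\Omega_S$ does not involve the points of $K$, so spectators may approach $b$ in its brackets, and may be integrated up to $b$. Moreover $W_D(I)=O(\nu^{|I\cap K|})$ when $I$ consists of points of $K$ and generic spectators. Indeed, the only terms that are singular at $b$ are $W_{0,2}(q,q')$ and $\int_DW_{0,2}(q,\cdot)$ with $q,q'\in K$. Hence the product rule gives the following estimate. If $\Omega_S$ is regular modulo $\hbar^M$ at a point $b'\neq b$ of the fibre, and $\varnothing\neq K'\subseteq K$, then
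\begin{equation}\label{e:est}
\Br{\Omega_S(w)\prod_{q\in K'}j(q)\Bigm|\bz}_D=O\bigl(\nu^{|K'|}\,dw\bigr)\pmod{\hbar^{M+1}}
\end{equation}
as $w\to b'$, where $w$ also denotes a local coordinate at $b'$.

\emph{Step 1: if $\Omega$ is regular modulo $\hbar^M$ at $b'\neq b$, then so is $\Omega_S$.} We use induction on $M$. If $\Omega_S$ is regular modulo $\hbar^{M-1}$, then \eqref{e:S} and \eqref{e:est} show that $\Omega-\Omega_S$ is regular modulo $\hbar^M$.

\emph{Step 2: $\Omega$ is regular everywhere.} Suppose that $\Omega$ is regular modulo $\hbar^M$ on a fibre, which is trivially true for $M=0$. Let $b\notin R$ lie in that fibre. Then $K=\{q\}$, and \eqref{e:K} reads $\Omega(q)=j(q)U$ with
\[
U=1-\frac1{dt}\sum_{w\in S}\frac{dt}{\delta(q,w)}\,\Omega_S(w).
\]
The factor $dt/\delta(q,w)$ is holomorphic in $w$, and the trace of a holomorphic form is holomorphic. By Step~1, the brackets of $U$ are therefore holomorphic in $t$ modulo $\hbar^M$, even for spectators near $b$. By the product rule, $j(q)U$ is regular at $b$ modulo $\hbar^{M+1}$. The points of $R$ are covered by Lemma~\ref{l:R}, so the induction continues.

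\emph{Step 3: integration.} If a fibre does not meet $D$, we integrate along a chain that avoids it. By \eqref{e:expand} and Step~2, $\Omega_D$ is holomorphic on that fibre. On the fibre of a generic $z_i$, the forms $\delta$ have no zeros or poles. The only singular factor there is $W_D(q)$, which has a simple pole at $q=z_i$ with residue $\chi_i$.

Finally, let $z_i=b$ be a base point. By Steps 1 and 2, $\Omega_S$ is regular at the other points of the fibre, so \eqref{e:S} and \eqref{e:est} show that $\Omega_D$ is holomorphic at them. Now expand \eqref{e:K}. Every term other than $j(q)$ contains a factor $j(q')/\delta(q,q')$ with $q'\in K$, or a factor $\Omega_S(w)/\delta(q,w)$. Since $\nu/\delta(q,q')\to0$ and $dw=o(\nu)$, the brackets of these terms are $o(dt/t)$. Thus $\Omega_D-\hbar W_D$ is holomorphic at $b$.
\end{proof}

\section{Quantum curves}\label{s:QC}

\subsection{The loop equation}

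Define $O_k(q)$ and $F_k(q)$ for $0\leq k\leq r$ by
\[
p_0\prod_{w\in\tau'(q)}\bigl(Y-J(w)\bigr)=\sum_kO_k(q)\,Y^{r-1-k},\qquad\br{O_k(q)}_D=p_k+x^{a_k}F_k(q),
\]
where $x$ and the $p_k$ are evaluated at $q$. Thus $F_0=0$ and $F_r=-p_rx^{-a_r}$. Put $\psi_k=\psi F_k(z)$. These are the functions of \cite[Definition 5.9]{BE}.

When $z_i$ is a base point, we define $F_k(z_i)$ to be $f_k(z_i)$. If it is also a pole of $x$, a fraction with $x_i$ in its denominator is read as a limit, so that $1/(X-x_i)=0$ and $F_k(z_i)/(X-x_i)=-C_k$.

Let $\hat p_k(X)$ be the coefficient of $Y^{r-k}$ in $p_0(X)\br{\prod_{x(w)=X}(Y-J(w))}_D$. Singling out one point $q$ over $X$ gives
\begin{equation}\label{e:split}
\hat p_{k+1}(X)=\br{O_{k+1}(q)-J(q)O_k(q)}_D.
\end{equation}

\begin{lem}\label{l:loop}
For $0\leq k<r$,
\begin{equation}\label{e:loop}
\hat p_{k+1}(X)=p_{k+1}(X)-\hbar\sum_{i=0}^N\chi_i\,\frac{p_k(X)+X^{a_k}F_k(z_i)}{X-x_i}.
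\end{equation}
\end{lem}

\begin{proof}
On $\Sigma$ we have
\begin{equation}\label{e:horner}
\frac{P(x,Y)}{Y-y}=\sum_{k=0}^{r-1}(p_k+x^{a_k}f_k)\,Y^{r-1-k}.
\end{equation}
Write \eqref{e:pf} for the whole fibre over $X$, multiply by $P(X,Y)$ and take brackets. With $\Tr$ denoting the sum over the fibre, we obtain
\begin{equation}\label{e:trace}
\hat p_{k+1}=p_{k+1}-p_kT_1-X^{a_k}T_{f_k},\qquad T_f(X)=\frac{\Tr(f\,\Omega_D)}{dX}.
\end{equation}
Let $f$ be $1$ or $f_k$. By Lemma~\ref{l:geo}(a), $f$ is holomorphic over finite values and $f/x$ is holomorphic over infinity. By Proposition~\ref{p:poles}, the rational function $T_f$ therefore has at most simple poles at the finite $x_i$, and no other poles. At a finite base point its residue is $\hbar\chi_if(z_i)$. Applying the proposition to $T_f\,dX/X=\Tr((f/x)\Omega_D)$, we see that $T_f(\infty)=-\hbar\chi_i(f/x)(z_i)$ if some $z_i$ is a pole of $x$, and $T_f(\infty)=0$ otherwise.

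It remains to find the residues at generic $z_i$. By \eqref{e:split} and the product rule, $\hat p_{k+1}$ has residue $-\hbar\chi_i\br{O_k(z_i)}_D$ at $x_i$. Compare this with \eqref{e:trace}. The case $k=0$ shows that $T_1$ has residue $\hbar\chi_i$. The general case then shows that $T_{f_k}$ has residue $\hbar\chi_iF_k(z_i)$. These data determine $T_1$ and $T_{f_k}$, and \eqref{e:trace} becomes \eqref{e:loop}.
\end{proof}

\subsection{The differential system}

\begin{thm}\label{t:system}
Consider an admissible curve that satisfies \textup{(A)}, and any integration divisor. For $0\leq k<r$,
\begin{equation}\label{e:system}
x^{a_{k+1}-a_k}\,\psi_{k+1}=\chi\hbar\Bigl(\frac{d\psi_k}{dx}+\frac{p_k}{x^{a_k}}\frac{d\psi}{dx}\Bigr)+\hbar\sum_{i=1}^N\chi_i\,\frac{\psi_k-\psi F_k(z_i)}{x-x_i}.
\end{equation}
\end{thm}

\begin{proof}
Take $X=x(q)$ with $q$ near $z$. Add $\hbar\sigma(X)\br{O_k(q)}_D$ to both sides of \eqref{e:loop} and use \eqref{e:split}:
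\[
X^{a_{k+1}}F_{k+1}(q)=\bigl\langle\bigl(J(q)-\hbar\sigma(X)\bigr)O_k(q)\bigr\rangle_D+\hbar X^{a_k}\sum_{i=0}^N\chi_i\,\frac{F_k(q)-F_k(z_i)}{X-x_i}.
\]
Multiply by $\psi X^{-a_k}$ and let $q\to z$. By Lemma~\ref{l:der}, the bracket contributes
\[
\chi\hbar\Bigl(\frac{p_k}{x^{a_k}}\frac{d\psi}{dx}+\frac{\partial(\psi F_k(q))}{\partial x(z)}\Bigr)_{q=z}.
\]
The term $i=0$ contributes $\chi\hbar\,\partial(\psi F_k(q))/\partial x(q)$ at $q=z$. The two partial derivatives add up to $d\psi_k/dx$.
\end{proof}

For generic points $z_i$ this is \cite[Theorem 5.11]{BE}, once the case $k=0$ is used to express $d\psi/dx$ through $\psi_1$.

\subsection{Special choices of divisor}

\begin{cor}\label{c:QC}
Let $D=[z]-[\beta]$ for a base point $\beta$, and put
\[
\nabla_k=\hbar\,x^{a_k-a_{k+1}}\Bigl(\frac d{dx}-\frac1{x-x(\beta)}\Bigr),\qquad
B_k=\hbar\,x^{-a_{k+1}}\Bigl(p_k\frac d{dx}+\frac{x^{a_k}f_k(\beta)}{x-x(\beta)}\Bigr).
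\]
Then the operator \eqref{e:hatP} is a simple quantum curve that annihilates $\psi$.
\end{cor}

\begin{proof}
The system reads $\psi_{k+1}=\nabla_k\psi_k+B_k\psi$, with $\psi_0=0$ and $x^{a_r}\psi_r=-p_r\psi$. Eliminating the $\psi_k$ gives $\hat P\psi=0$. After normal ordering, the $k$th term of \eqref{e:hatP} is $p_k\hat y^{r-k}$ plus finitely many terms of lower order, each carrying a positive power of $\hbar$.
\end{proof}

When $\beta$ is a pole of $x$, these operators are those of \eqref{e:ops}. This proves Theorem~\ref{t:main}.

\begin{rem}
Corollary~\ref{c:QC} also covers \cite[\S5.3.2]{BE}, where $r=2$ and $\beta$ is an unramified zero of $p_0$. Such a point is a base point, because $y$ has a pole on its fibre. The corollary applies in every rank to an unramified pole of $y\,dx$.

A base point need not exist. On $x(x^2y^2-4)^2=(x^2y^2-1)^2$, the poles of $W_{0,1}$ are simple and fill two fibres of ramified points, whereas a ramified base point is a multiple pole of $W_{0,1}$ by the proof of Lemma~\ref{l:kernel}. For such curves we obtain only the system, as does \cite{BE}.
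\end{rem}

\begin{rem}
One may also take $D=[z]-\sum\mu_i[\beta_i]$ for several base points $\beta_i$ over $x=\infty$, provided that $W_{0,1}$ has a multiple pole at all but at most one of them. In the proof of Proposition~\ref{p:poles}, let $K$ consist of the points tending to any $\beta_i$. By \eqref{e:sep} we still have $\nu/\delta(q,q')\to0$ on $K$. The effect is to replace $C_k$ by $\sum\mu_i(f_k/x)(\beta_i)$, as in \cite[Remark 5.15]{BE}. Without the proviso, the residues of $\Omega_D$ at the $\beta_i$ can acquire terms of order $\hbar^2$.
\end{rem}

\section{Some examples}\label{s:ex}

\subsection{The curve $4y^2-x^2+4=0$}

Here all $a_k$ vanish and $f_1=4y$. The function $x$ has two simple poles, at which $xy$ is infinite and $C_1=\pm2$. Theorem~\ref{t:main} gives the Hermite--Weber operators $4\hat y^2-x^2+4\mp2\hbar$ of \cite[\S6.7]{BE}.

\subsection{The curves $x^5y^2=x+1$ and $x^7y^2=x+1$}

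For $a=2,3$, the admissible curve $x^{2a+1}y^2=x+1$ is parametrized by $x=1/(z^2-1)$, $y=z(z^2-1)^a$. The recursion is the ordinary one of \cite{EO} at $z=0$, since $z=\infty$ does not contribute. Take $\beta=1$. For $a=2$ only (B) fails, and for $a=3$ condition (A) fails too. The operator \eqref{e:hatP} is
\[
\hat P=\hbar^2x^a\frac d{dx}\,x^{a+1}\frac d{dx}-\hbar x^a-x-1.
\]

If $\beta$ is a pole of $x$, the $W_{0,2}$ term of \eqref{e:psi} contributes the factor $(z-\beta)^{-1}x'(z)^{-1/2}$ to $\psi$. Hence, at any other simple pole of $x$ where $W_{0,1}$ is holomorphic,
\begin{equation}\label{e:asym}
x\frac d{dx}\log\psi=-1+O(1/x)
\end{equation}
at every order in $\hbar$. At $z=-1$ this gives $\hat P\psi/\psi=-(a-1)\hbar^2x^{2a-1}+O(x^{2a-2})$, which is not zero.

The two conditions are thus needed at two places in \cite{BE}: (A) where Lemma~4.7 excludes poles at the unramified punctures, and (B) where Lemma~5.13 drops the terms containing $W_{0,2}$ from a limit.

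\subsection{Necessity of (A) and (B)}

\begin{prop}\label{p:sharp}
Consider an admissible curve on which the recursion is defined.
\begin{enumerate}
\item[(a)] If \textup{(A)} fails, then \eqref{e:system} fails for some divisor of generic points.
\item[(b)] Let $\beta$ be a pole of $x$ at which the stable $W_{g,n}$ have no pole. If \textup{(A)} or \textup{(B)} fails, then $\hat P\psi\neq0$ for $D=[z]-[\beta]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D$ consist of generic points, or let $D=[z]-[\beta]$. Over finite values of $x$, the proof of Proposition~\ref{p:poles} and the computation of residues in Lemma~\ref{l:loop} use neither condition. Write
\[
\Omega_D=\hbar\int_DW_{0,2}+\hbar^2\Omega_2+O(\hbar^3).
\]
The residues of $\Omega_2$ sum to zero on each finite fibre, and hence also over infinity. So there is a form $E$ with the polar parts of $\Omega_2$ over infinity and no other poles. Modulo $\hbar^3$, the form $\Omega_D-\hbar^2E$ satisfies Proposition~\ref{p:poles}.

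Consequently the right side of \eqref{e:loop} acquires the term $-\hbar^2e_k$, where $e_k=\Tr((p_k+x^{a_k}f_k)E)/dX$, and that of \eqref{e:system} acquires $-\hbar^2x^{-a_k}e_k\psi$. By \eqref{e:horner}, $\sum_ke_ky^{r-1-k}=P_y\,E/dx$ at $z$. Thus the system can hold only if $E(z)=0$, and for $D=[z]-[\beta]$ we have
\begin{equation}\label{e:defect}
\hat P\psi/\psi=\hbar^2\,P_y(z)\,E(z)/dx(z)+O(\hbar^3).
\end{equation}

(a) Let $x^2y$ vanish at a simple pole $b$ and at another pole $b'$. The coefficient of $\hbar^2$ in $\br{\Omega(w)\mid w_1,w_2}_0$ is
\begin{equation}\label{e:03}
W_{0,3}(w,w_1,w_2)-\sum_{q\in\tau'(w)}\frac{W_{0,2}(w,w_1)W_{0,2}(q,w_2)+W_{0,2}(w,w_2)W_{0,2}(q,w_1)}{\delta(w,q)}.
\end{equation}
Expand it at $w=b'$. The only term whose coefficients are singular at $w_2=b$ is $W_{0,2}(w,w_1)W_{0,2}(q,w_2)/\delta(w,q)$ with $q\to b$. This term has a pole at $b'$, and its leading coefficient is singular at $w_2=b$. Hence \eqref{e:03} has a pole at $b'$. In particular, $b'$ is a simple pole of $x$, by Lemma~\ref{l:R}.

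Take $D=[z]-[z']+c_1([w_1]-[w_1'])+c_2([w_2]-[w_2'])$. The coefficient of $c_1c_2$ in the form $E$ does not depend on $z$. Its derivative in $w_1$ and $w_2$ has the polar parts of \eqref{e:03} over infinity, so it is not zero. Thus $E(z)\neq0$ for a general choice of $D$.

(b) Suppose first that (A) holds and (B) fails. Then $\beta$ is a simple pole, and we place it at infinity in the global coordinate. Apply \eqref{e:S} and \eqref{e:K} with $b=\beta$ and $K=\{q\}$. Steps 1 and 2 of Proposition~\ref{p:poles} remain valid, and $W_D(q)=-dt/t+O(dt)$. By the product rule, $\Omega_D$ has at most a simple pole at $\beta$. At the other poles of $x$ it has the polar parts of $\hbar\,h(w)\br{\Omega_S(w)}_D$, where $h(w)=dt/(t\,\delta(w,q))$. Since $\br{\Omega_S(w)}_D=\hbar\,dw/(w-z)+O(\hbar^2)$, we find
\[
E(z)=-dz\sum_{b'\neq\beta}\Res_{w=b'}\frac{h(w)\,dw}{(z-w)^2}=dH(z).
\]
Here $b'$ runs over the poles of $x$, and $H$ is the sum of the polar parts of $h$ at these points. As (B) fails, $h$ has a pole at some $b'$. So \eqref{e:defect} is not zero.

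Suppose finally that (A) fails. By the proof of (a), $x^2y$ vanishes at two simple poles, and \eqref{e:asym} holds at one of them. By Newton's rule, the $r$ sheets over infinity have $|y|\asymp|x|^{-\lambda_k}$, with the increasing exponents $\lambda_k=v_{k-1}-v_k$. At least two exponents are $\geq3$. Let $\bar\lambda$ be their mean over all $k$. The chord from $(v_0,r)$ to $(v_r,0)$ lies in $\triangle$, so \eqref{e:slice} gives $\sum_{i\leq k}(\bar\lambda-\lambda_i)\leq1$ for every $k$. Therefore
\[
\sum_k\max(\lambda_k-\bar\lambda,0)=\sum_k\max(\bar\lambda-\lambda_k,0)\leq1.
\]
This forces $\bar\lambda\geq5/2$. Every exponent is an integer or is repeated, so it also forces $\lambda_k\geq2$ for all $k$. Hence $v_k\leq v_0-2k$. The polygon is not a segment, since $P$ is irreducible and $x$ has more than one pole. So $a_k\leq v_0-2k-1$ for $0<k<r$.

Now apply $\hat P$ to $x^{-1}$. In the term $k=0$ of \eqref{e:hatP}, each $\nabla_i$ acts on a leading power $x^{v_0-a_i-i-1}$ with positive exponent. That term therefore has exact degree $v_0-r-1$. All other terms have smaller degree. By \eqref{e:asym}, $\hat P\psi\neq0$.
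\end{proof}

\end{document}
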